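# Locally nilpotent derivations of free algebras of any finite rank: rigidity, free ideals and a Galois correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drensky and Makar-Limanov proved that a locally nilpotent derivation of the free associative algebra of rank two, in characteristic zero, is determined up to a scalar by its kernel. We prove this in every finite rank n ≥ 2, and show that a single element of the kernel suffices. We also prove that the kernel is a free ideal ring and is not finitely generated when the derivation is nonzero. For finite-dimensional Lie algebras of locally nilpotent derivations we obtain a full Galois correspondence. No linearity, homogeneity or triangularity is assumed.

## 1. Introduction

Throughout, $K$ is a field of characteristic $0$ and $R=K\langle x_1,\dots,x_n\rangle$, with $2\le n<\infty$. Derivations and endomorphisms are $K$-linear, and LND means locally nilpotent derivation.

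A *fir* (free ideal ring) is a ring in which all left ideals and all right ideals are free of unique rank. Free algebras are firs [Co]. A subalgebra $B\subseteq R$ is *factorially closed* if $0\ne uv\in B$ implies $u,v\in B$.

### Previous results

The main theorem of Drensky and Makar-Limanov [DML] says that two nonzero LNDs of $K\langle x,y\rangle$ with the same kernel are proportional. They also prove that the kernel is a free algebra. Their proofs start from the normal form $f(x)\,\partial/\partial y$, which is special to rank two. The later papers [CS] and [BLM, §4] also concern rank two.

In higher rank, the results known to me require linear or homogeneous actions:

- Invariants of linear groups form a free algebra (Lane [La], Kharchenko [Kh1]). So do the constants of a homogeneous derivation (Jooste [Jo]).
- Subgroups of a finite linear group correspond to intermediate free subalgebras [Kh1]. See [FMP] for a Hopf algebra version.
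- The kernel of a nonzero linear LND is not finitely generated (Drensky–Gupta [DG]).

### New results

**Theorem A.** Let $\delta\neq0$ be an LND of $R$.

1. There is a finite set $S\subset\ker\delta$ such that every derivation of $R$ vanishing on $S$ lies in $K\delta$.
2. There is an element $s\in\ker\delta$ such that every LND of $R$ killing $s$ lies in $K\delta$.

This extends the main theorem of [DML] to all finite ranks. It is also stronger in rank two: equality of kernels is replaced by finitely many conditions, and in part 1 the second derivation is arbitrary.

An action of an algebraic group is called *rational* if the space acted on is a union of finite-dimensional algebraic representations.

**Theorem B.** Let a connected linear algebraic group $G$ act rationally on $R$ by algebra automorphisms. Suppose that $G$ is $K$-split solvable (for example, unipotent), or that $K$ is algebraically closed. Then $R^G$ is a fir. In particular, the kernel of every LND of $R$ is a fir.

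**Theorem C.** Let $\mathfrak g\subset\operatorname{Der}R$ be a finite-dimensional Lie algebra consisting of LNDs, and let $A=R^{\mathfrak g}$ be its algebra of constants.

1. The derivations of $R$ vanishing on $A$ are exactly the elements of $\mathfrak g$. The endomorphisms of $R$ fixing $A$ pointwise are exactly the elements of $\exp\mathfrak g$.
2. For a subalgebra $B$ with $A\subseteq B\subseteq R$, the following are equivalent:
   - (i) $B=R^{\mathfrak h}$ for a Lie subalgebra $\mathfrak h\subseteq\mathfrak g$, which is then unique;
   - (ii) $B$ is a fir;
   - (iii) $B$ is factorially closed.
3. If $\mathfrak g\ne0$, then $R$ is free of infinite rank as a left and as a right $A$-module, and $A$ is not a finitely generated algebra.

For example, no free subalgebra lies strictly between the kernel of an LND and $R$.

**Theorem D.** Let $\delta$ be an LND of $R$ such that no $\delta(x_i)$ has a constant term. Then $\ker\delta$ contains an element with nonzero linear part. If the $\delta(x_i)$ are homogeneous of the same degree, then after a linear change of variables $\delta(x_i)\in\sum_{j<i}x_jR$ for all $i$. In particular, $\delta$ then kills a variable.

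The commutative analogue is false. Freudenburg [Fr] found a homogeneous LND of $K[x,y,z]$ whose kernel is generated by forms of degrees $2$ and $5$. By Theorem D, it does not lift to an LND of $K\langle x,y,z\rangle$.

I do not prove that the kernel of an LND is a free *algebra* when $n\ge3$. Theorem B gives the weaker property of being a fir.

### Methods and credit

The expression $yaf-fay$ in §2 comes from the operator $\boxdot$ of [DML]. Lemma 2.1 plays the role that Martindale's lemma has in Kharchenko's Galois theory [Kh2]. Condition (5.1) is a variant of Kolotov's anti-ideal condition (see [Co]).

For Theorems B and D we construct a finite-dimensional contractible complex and apply a Smith-theory argument. The construction adapts spaces of norms [GI], Harder–Narasimhan filtrations, and ideas from Soulé's work over $K[t]$ [So].

**Notation.** We write $|u|$ for the degree of $u\in R$, with $|0|=-\infty$, and $R_{\le b}=\{u:|u|\le b\}$. Words are ordered by length and then lexicographically. The leading word of $u\ne0$ is $\bar u$, so $\overline{uv}=\bar u\bar v$. The units of $R$ are the nonzero scalars.

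## 2. Rigidity

Let $\mathfrak g$ and $A$ be as in Theorem C, and put $d=\dim\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem, each element of $R$ generates a finite-dimensional $\mathfrak g$-module. By Engel's theorem, $\mathfrak g$ acts on every finite-dimensional submodule by strictly triangular matrices.

Fix a finite-dimensional submodule $E$ containing $1,x_1,\dots,x_n$, and put $m=\dim E$. It is faithful, so $\mathfrak g$ is nilpotent. The group $U=\exp\mathfrak g$ is a unipotent algebraic subgroup of $\mathrm{GL}(E)$ with Lie algebra $\mathfrak g$. It acts rationally on $R$, and $R^U=A$.

Kernels of LNDs are factorially closed. Indeed, if $i,j$ are maximal with $\delta^iu\neq0$ and $\delta^jv\ne0$, then $\delta^{i+j}(uv)=\binom{i+j}{i}\delta^i(u)\delta^j(v)\ne0$.

**Lemma 2.1.**

(a) For every $b\ge1$ there is $a\in A$ such that the map $R_{\le b}\otimes R\to R$, $u\otimes v\mapsto uav$, is injective.

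(b) Some two elements of $A$ have different leading words of the same length.

*Proof.* Choose $c$ with $E\subseteq R_{\le c}$. Let $E^k$ be the span of the products of $k$ elements of $E$. It has dimension at least $2^k$, and $\xi^{mk}$ vanishes on it for every $\xi\in\mathfrak g$.

An operator with $\xi^N=0$ on a space $W$ has kernel of dimension at least $(\dim W)/N$. Apply this along a chain of ideals of $\mathfrak g$ with one-dimensional quotients. We get
$$\dim(A\cap R_{\le ck})\ge 2^k/(mk)^d .$$
So the number of leading words of elements of $A$ of length at most $\ell$ grows exponentially in $\ell$. This proves (b).

Say that a word has period $t\ge1$ if any two of its letters at distance $t$ are equal. Only $O(\ell)$ words of length at most $\ell$ have a period $t\le b$. Choose $a\in A$ such that $\bar a$ has no such period.

Suppose that $z\bar a v=z'\bar a v'$ for words $z,z',v,v'$ with $|z|\le|z'|\le b$. Then $|z|=|z'|$, since otherwise $|z'|-|z|$ would be a period of $\bar a$. Hence $z=z'$. Therefore the nonzero terms of a sum $\sum_z z\,a\,v_z$, over words $z$ of length at most $b$ and with $v_z\in R$, have distinct leading words. This proves (a). ∎

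**Lemma 2.2.** Let $\delta$ be an LND of a $K$-algebra $Q$. Let $y\in Q$ and $f=\delta y$, with $\delta f=0$. For each $u\in Q$ and all large $N$, both $uf^N$ and $f^Nu$ lie in the subalgebra generated by $\ker\delta$ and $y$.

*Proof.* Use induction on $k$, where $\delta^{k+1}u=0$. The case $k=0$ is clear. Since $\delta^k(y^k)=k!f^k$, the elements
$$k!\,uf^k-\delta^k(u)y^k\qquad\text{and}\qquad k!\,f^ku-y^k\delta^k(u)$$
are killed by $\delta^k$. Apply the induction hypothesis to them. ∎

**Proof of Theorem A.** Take $\mathfrak g=K\delta$. Choose $y$ with $f=\delta y\ne0$ and $\delta f=0$. Let $a_1,a_2\in A$ have different leading words of the same length $L$. Let $a_3$ be given by Lemma 2.1(a) for $b=|f|+L$.

Choose a finite set $S\subset A$ containing
$$f,\qquad a_i,\qquad ya_if-fa_iy\qquad(i=1,2,3).$$
By Lemma 2.2 we may enlarge $S$ so that, for some $N$, all $x_jf^N$ lie in the subalgebra generated by $S$ and $y$.

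Let $D$ be a derivation vanishing on $S$, and put $u=Dy$. Then
$$ua_if=fa_iu\qquad(i=1,2,3).$$
If $|u|\ge b$, comparison of leading words shows that $\bar u$ begins with both $\bar f\bar a_1$ and $\bar f\bar a_2$. This is impossible, so $|u|<b$. The choice of $a_3$ now gives $u\otimes f=f\otimes u$. Hence $u=\alpha f$ with $\alpha\in K$.

The derivation $D-\alpha\delta$ kills $S$ and $y$. Therefore $(D-\alpha\delta)(x_j)f^N=0$ for all $j$, and $D=\alpha\delta$. This proves part 1.

For part 2, let $s$ be the product, in any order, of the nonzero elements of $S$. An LND killing $s$ kills $S$, because its kernel is factorially closed. ∎

**Proof of Theorem C(1).** Elements of $\mathfrak g$ kill $A$, and elements of $U$ fix it pointwise. Conversely, let $D$ be a derivation vanishing on $A$, and let $\varphi$ be an endomorphism fixing $A$ pointwise. Derivations act on $R^{\otimes k}$ by the Leibniz rule, and endomorphisms act diagonally.

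The maps
$$u_1\otimes\dots\otimes u_k\mapsto u_1a_1u_2\cdots a_{k-1}u_k\qquad(a_i\in A)$$
commute with $\mathfrak g$, $D$ and $\varphi$. They have no common nonzero kernel vector, by repeated use of Lemma 2.1(a). They send $\mathfrak g$-invariant tensors into $A$. Consequently
$$D\tau=0\quad\text{and}\quad\varphi\tau=\tau\qquad\text{for all }\tau\in(R^{\otimes k})^{\mathfrak g}.\tag{2.1}$$

Let $e_1,\dots,e_m$ be a basis of $E$. The alternating tensor $\omega=e_1\wedge\dots\wedge e_m$ is invariant, because $\mathfrak g$ acts on $E$ with trace zero. The equality $D\omega=0$ forces $DE\subseteq E$, as one sees by projecting the first tensor factor to $R/E$. The equality $\varphi\omega=\omega$ forces $\varphi E=E$.

By Chevalley's theorem [Bo, 5.1], some representation of $\mathrm{GL}(E)$ contains a line whose stabilizer is $U$ and whose stabilizer in $\mathfrak{gl}(E)$ is $\mathfrak g$. After twisting by a power of the determinant, this representation is polynomial. In characteristic $0$ it therefore embeds in a direct sum of tensor powers of $E$.

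The unipotent group $U$ fixes the line pointwise. By (2.1), $D|_E$ kills the line and $\varphi|_E$ fixes it. Thus $D|_E\in\mathfrak g$ and $\varphi|_E\in U$. Since $E$ generates $R$, the result follows. ∎

## 3. A contractible complex attached to a free module

Let $M$ be a free right $R$-module of finite rank $r\ge1$. A *form* of a free module is the $K$-span of one of its $R$-bases.

A *marked flag* in $M$ is a chain of submodules
$$0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_s=M$$
with free quotients, together with a form $V_j$ of each $M_j/M_{j-1}$.

One *refines* a marked flag by choosing a chain of subspaces in each $V_j$. Each chosen subspace $V'$ contributes the preimage of $V'R$ in $M_j$ to the new flag. Consecutive subspaces $V''\subset V'$ contribute the form $V'/V''$. Write $p\le q$ if $q$ refines $p$. This defines a poset $\mathcal P(M)$, whose order complex has dimension $r-1$.

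**Theorem 3.1.** The order complex of $\mathcal P(M)$ is contractible.

We prove this by comparing $\mathcal P(M)$ with a space of norms.

### Norms

For a basis $e=(e_i)$ of $M$ and weights $w\in\mathbb R^r$, put
$$\nu_{e,w}\Big(\sum e_ia_i\Big)=\max_i\,(w_i+|a_i|).$$
We call these functions *norms*. They satisfy $\nu(u+v)\le\max(\nu(u),\nu(v))$ and $\nu(ua)=\nu(u)+|a|$. Hence, if $e'_k=\sum_ie_ia_{ik}$ is another basis, then
$$\nu_{e,w}\le\nu_{e',w'}+\varepsilon\iff w_i+|a_{ik}|\le w'_k+\varepsilon\ \text{ for all }i,k.\tag{3.1}$$
In particular, $\operatorname{dist}(\nu,\nu')=\sup_{u\ne0}|\nu(u)-\nu'(u)|$ is finite. It makes the set $\mathcal N$ of norms a metric space.

The next lemma is a standard form of Cohn's weak algorithm.

**Lemma 3.2.** Let $\nu$ be a norm on $M$. Every submodule $N\subseteq M$ has an $R$-basis $(g_\alpha)$ such that
$$\nu\Big(\sum g_\alpha a_\alpha\Big)=\max_\alpha\,(\nu(g_\alpha)+|a_\alpha|).$$
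Consequently, the maximum of two norms is a norm.

*Proof.* Let $\nu=\nu_{e,w}$. Order the monomials $e_iz$, where $z$ is a word, first by $w_i+|z|$, then by $i$, then lexicographically. This is a well-ordering compatible with right multiplication by words.

Consider the set of leading monomials of elements of $N$. For each member with no proper prefix in this set, choose $g_\alpha\in N$ with that leading monomial. The elements $g_\alpha z$ have distinct leading monomials, and these exhaust the set. So the $g_\alpha z$ form a $K$-basis of $N$. The formula follows because the norm of an element equals the norm of its leading monomial.

For the last assertion, apply this to the diagonal in $M\oplus M$, with one norm on each summand. The resulting basis has $r$ elements, since ranks of free $R$-modules are unique. ∎

It follows that $\mathcal N$ is weakly contractible. Indeed, a compact subset lies within some distance $C$ of a fixed norm $\nu_0$. The homotopy $\max(\nu,\nu_0+t)$, for $-C\le t\le C$, contracts it in $\mathcal N$.

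### The marked flag of a norm

Let $\nu=\nu_{e,w}$ and $c\in\mathbb R$. The submodule $M_\nu(c)$ generated by $\{u:\nu(u)\le c\}$ equals $\bigoplus_{w_i\le c}e_iR$. So the distinct weights $c_1<\dots<c_l$ depend only on $\nu$.

Put $N_0=0$ and $N_k=M_\nu(c_k)$. Let $Z_k$ be the image of $\{u:\nu(u)\le c_k\}$ in $N_k/N_{k-1}$. It is the $K$-span of the images of the $e_i$ of weight $c_k$. Thus $h(\nu)=(N_k,Z_k)_k$ is a marked flag that depends only on $\nu$.

**Lemma 3.3.** In this notation, choose $0<\varepsilon\le1/3$ with $3\varepsilon\le c_{k+1}-c_k$ for all $k<l$. Let $\nu'=\nu_{e',w'}$ satisfy $\operatorname{dist}(\nu,\nu')\le\varepsilon$. Then:

- each $w'_i$ is within $\varepsilon$ of a unique $c_{k(i)}$;
- the $e'_i$ with $k(i)\le k$ form a basis of $N_k$;
- the $e'_i$ with $k(i)=k$ map to a $K$-basis of $Z_k$.

In particular, $h(\nu')\ge h(\nu)$.

*Proof.* We have $M_\nu(c-\varepsilon)\subseteq M_{\nu'}(c)\subseteq M_\nu(c+\varepsilon)$. Hence $M_{\nu'}(c)=N_k$ for $c_k+\varepsilon\le c<c_{k+1}-\varepsilon$, where $c_0=-\infty$ and $c_{l+1}=\infty$. This gives the first two assertions.

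If $k(i)=k$, then $\nu(e'_i)\le c_k+2\varepsilon<c_k+1$. So the coefficients of $e'_i$ on the vectors $e_j$ of weight $c_k$ are scalars, and the image of $e'_i$ lies in $Z_k$. An $R$-basis of $N_k/N_{k-1}$ contained in $Z_k$ is a $K$-basis of $Z_k$. ∎

Thus $\mathcal N_p=\{\nu:h(\nu)\ge p\}$ is open for every $p\in\mathcal P(M)$.

**Lemma 3.4.** Each $\mathcal N_p$ is weakly contractible.

*Proof.* Write $p=(M_j,V_j)_j$. Choose subspaces $W_j\subset M_j$ mapping isomorphically onto $V_j$.

*Step 1: a contractible subset.* Let $\mathcal S$ consist of the norms $\nu_{v,w}$ such that $v$ is a union of $K$-bases of the $W_j$, say $v_i\in W_{j(i)}$, and $w_i<w_k$ whenever $j(i)<j(k)$. Then $\emptyset\ne\mathcal S\subseteq\mathcal N_p$.

Deform the weights by $w_i\mapsto(1-t)w_i+t\,j(i)$, for $0\le t\le1$. The transition matrix between two such bases is block diagonal with entries in $K$. By (3.1), the deformation is therefore well defined on $\mathcal S$ and does not increase distances. It is continuous in $t$, stays in $\mathcal S$, and ends at a single norm. So $\mathcal S$ is contractible.

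*Step 2: scaling.* For $\nu=\nu_{e,w}$ and $\lambda\ge1$, put $\nu^\lambda=\nu_{e,\lambda w}$. Nonzero elements of $R$ have nonnegative degree, so
$$w_i+|a_{ik}|\le w'_k+\varepsilon\quad\Longrightarrow\quad\lambda w_i+|a_{ik}|\le\lambda w'_k+\lambda\varepsilon .$$
By (3.1), the map $\nu\mapsto\nu^\lambda$ is well defined and $\lambda$-Lipschitz. It is jointly continuous in $(\nu,\lambda)$, and $h(\nu^\lambda)=h(\nu)$.

*Step 3: scaling moves compact sets into $\mathcal S$.* Fix $\nu\in\mathcal N_p$, write $h(\nu)=(N_k,Z_k)_k$, and take $\varepsilon$ as in Lemma 3.3. Since $h(\nu)$ refines $p$, we can split the corresponding chains in $W_j\cong V_j$. This writes each $W_j$ as a direct sum of subspaces $Y_k$ with consecutive indices, where $Y_k\subset N_k$ maps isomorphically onto $Z_k$. Let $C$ be an upper bound for $\nu$ on the finite-dimensional space $\bigoplus_jW_j$.

Let $\nu'=\nu_{e',w'}$ be within $\varepsilon$ of $\nu$. By Lemma 3.3 there are $v_i\in Y_{k(i)}$, forming bases of the spaces $Y_k$, such that
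$$v_i=e'_i+\sum_{k(t)<k(i)}e'_t\,a_{ti}.$$
Since $\nu'(v_i)\le C+\varepsilon$, each term of the sum has $|a_{ti}|\le C+2\varepsilon-c_1$. Also $w'_i-w'_t\ge\varepsilon$.

Suppose that $\lambda\ge1$ and $\lambda\varepsilon>C+2\varepsilon-c_1$. Then $(\nu')^\lambda(v_i-e'_i)<\lambda w'_i$ for all $i$. Hence
$$(\nu')^\lambda=\nu_{v,\lambda w'}\in\mathcal S .$$
The condition on $\lambda$ does not depend on $\nu'$. So every compact subset of $\mathcal N_p$ is carried into $\mathcal S$ for large $\lambda$. By Steps 1 and 2, it contracts in $\mathcal N_p$. ∎

**Proof of Theorem 3.1.** We use McCord's theorem [Mc, Theorems 2 and 6] in the following form. If $h$ maps a topological space to a poset $\mathcal P$, and each $h^{-1}(\mathcal P_{\ge p})$ is open and weakly contractible, then the space is weakly homotopy equivalent to the order complex of $\mathcal P$.

Lemmas 3.3 and 3.4 verify the hypotheses for $h:\mathcal N\to\mathcal P(M)$. Since $\mathcal N$ is weakly contractible, the order complex is contractible. ∎

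## 4. Equivariant modules

Let $G$ be a connected $K$-split solvable group acting rationally on $R$, and put $A=R^G$. We use the following standard facts [Bo, §15]:

- There is a series $1=G_0\lhd G_1\lhd\dots\lhd G_d=G$ of split subgroups with quotients $\mathbb G_a$ or $\mathbb G_m$. The group $G_i(K)/G_{i-1}(K)$ is accordingly $K$ or $K^\times$.
- Each $G_i(K)$ is Zariski dense in $G_i$.
- Every finite-dimensional representation of $G$ is triangularizable over $K$.

An *equivariant module* is a free right $R$-module $M$ of finite rank with a rational $G$-action such that $g(ua)=g(u)g(a)$ for $u\in M$ and $a\in R$.

The group $G(K)$ need not preserve degrees, so it need not act on norms. It does act on $\mathcal P(M)$, whose definition does not involve degrees. Stabilizers of marked flags are Zariski closed, since they are intersections of stabilizers of subspaces of $M$.

**Proposition 4.1.** Suppose that $\dim_{\mathbb Q}K=\infty$. For every nonzero equivariant module $M$, the fixed poset $\mathcal P(M)^G$ is nonempty and connected.

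*Proof.* Let $r$ be the rank of $M$. All homology has coefficients in $\mathbb Q$. We show by induction that the order complex of $\mathcal P(M)^{G_i}$ has the homology of a point. The case $i=0$ is Theorem 3.1.

Let $X$ and $Y\subseteq X$ be the complexes for $G_{i-1}$ and $G_i$. The group $G_i(K)/G_{i-1}(K)$ acts on $X$ and contains a subgroup $\Gamma\cong\mathbb Z^r$. Every nontrivial element of $\Gamma$ generates a Zariski dense subgroup of $G_i/G_{i-1}$. So a vertex of $X$ with nontrivial stabilizer in $\Gamma$ lies in $Y$.

An element preserving a finite chain in a poset fixes all its members. Therefore $\Gamma$ acts freely on the simplices of $X$ not in $Y$. Since $\dim X\le r-1$, the equivariant homology $H_k^\Gamma(X,Y)$ vanishes for $k\ge r$ (see [Br, Ch. VII]). Hence the natural map
$$\bigoplus_{a+b=k}H_a(\Gamma)\otimes H_b(Y)=H_k^\Gamma(Y)\longrightarrow H_k^\Gamma(X)=H_k(\Gamma)$$
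is an isomorphism for $k\ge r$.

As $H_r(\Gamma)=\mathbb Q$, the complex $Y$ is nonempty. The kernel in degree $r+b$ contains $H_r(\Gamma)\otimes\widetilde H_b(Y)$. Thus $\widetilde H_b(Y)=0$ for all $b\ge0$. ∎

**Lemma 4.2.** Let $\rho:G\to\mathrm{GL}_k$ be a representation, and let $J$ be the $K$-span of the matrices $\rho(g)-1$ for $g\in G(K)$. Suppose that an upper unitriangular matrix $C$ over $R$ satisfies $g(C)=\rho(g)^{-1}C$ for all $g\in G(K)$. Then some $C'\in1+J\otimes R$ satisfies the same equations.

*Proof.* Since $\rho(g)=C\,g(C)^{-1}$, the group $H=\rho(G)$ is a closed subgroup of the upper unitriangular group $T$. By density, $H\subseteq1+J$.

Choose a chain of Lie subalgebras from $\operatorname{Lie}H$ to $\operatorname{Lie}T$, each of codimension one in the next. Let $\eta_1,\dots,\eta_c$ span successive complements. Then
$$H\times\mathbb A^c\to T,\qquad(\gamma,t)\mapsto\gamma\exp(t_1\eta_1)\cdots\exp(t_c\eta_c)$$
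is an isomorphism of varieties. Projection to $H$ gives a polynomial map $\pi:T\to H$ with $\pi(\gamma z)=\gamma\pi(z)$ for $\gamma\in H$.

Let $\mathcal O=K[T]$ be the commutative polynomial ring in the entries of the generic unitriangular matrix $Z$. Let $G$ act on $\mathcal O$ by $g(Z)=\rho(g)^{-1}Z$. Define a linear map $\theta:\mathcal O\to R$ by symmetrization: a monomial goes to the average, over all orders, of the product of the corresponding entries of $C$.

For every polynomial $\ell$ of degree at most one, $\theta(\ell^j)=\ell(C)^j$. These powers span $\mathcal O$, and $(g\ell)(C)=g(\ell(C))$. So $\theta$ is equivariant, and $\theta(1)=1$.

The matrix $\pi(Z)$ lies in $1+J\otimes\mathcal O$ and satisfies $g(\pi(Z))=\rho(g)^{-1}\pi(Z)$. Apply $\theta$ to its entries to obtain $C'$. ∎

**Proposition 4.3.** Let $K$ be any field of characteristic $0$.

(a) Every equivariant module has an ordered basis whose initial segments span $G$-stable submodules.

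(b) Let $G$ act on $R^r$ coordinatewise. Every $G$-stable direct summand $N$ of the $R$-module $R^r$ is spanned by some of the columns of a matrix in $\mathrm{GL}_r(A)$.

In (b), $N$ is not assumed to have a stable complement.

*Proof.* First assume $\dim_{\mathbb Q}K=\infty$. Call a marked flag *complete* if all its quotients have rank one. Its forms are then determined by its submodules, since $R^\times=K^\times$. Triangularizing the representations $V_j$ shows that every fixed marked flag has a fixed complete refinement. So (a) follows from Proposition 4.1.

For (b), call a complete flag in $R^r$ *good* if it is given by the initial segments of a basis of $G$-invariant vectors. The matrix of such a basis lies in $\mathrm{GL}_r(A)$, because its inverse is also invariant.

*Claim.* Let $q,q'$ be fixed complete refinements of a fixed marked flag $p=(M_j,V_j)_j$. If $q$ is good, then so is $q'$.

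Take an invariant basis giving $q$, and fix $j$. Let $e$ be the row of those basis vectors that lie in $M_j$ but not in $M_{j-1}$. Let $\tilde e$ be its image in $M_j/M_{j-1}$. Since $q$ refines $p$, there is a basis $v$ of $V_j$ such that $\tilde e=vC$, with $C$ upper unitriangular over $R$.

Write $g(v)=v\rho(g)$. Invariance of $\tilde e$ gives $g(C)=\rho(g)^{-1}C$. Let $J$ and $C'$ be as in Lemma 4.2.

The flag $q'$ is given on $V_j$ by a basis $vQ$, where $Q$ is an invertible matrix over $K$. The matrices $Q^{-1}\rho(g)Q$ are upper triangular and unipotent. So $Q^{-1}JQ$ consists of strictly upper triangular matrices, and $Q^{-1}C'Q$ is upper unitriangular.

The matrix $P=C^{-1}C'Q$ is invertible and invariant, and
$$\tilde eP=(vQ)(Q^{-1}C'Q).$$
Replacing $e$ by $eP$, for each $j$, gives an invariant basis defining $q'$. This proves the claim.

The standard flag of $R^r$ is good. By Proposition 4.1, it is joined to any other fixed complete flag by a path in $\mathcal P(R^r)^G$. Choose a fixed complete refinement of each vertex of the path. Two consecutive choices refine a common fixed marked flag, namely the smaller of the two vertices. By the claim, every fixed complete flag is good.

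The modules $N$ and $R^r/N$ are free of finite rank by Lemma 3.2. Applying (a) to both gives a fixed complete flag having $N$ as a term. This flag is good, which proves (b).

For arbitrary $K$, apply the above over $K(t)$, noting that $(R\otimes K(t))^G=A\otimes K(t)$. Express the resulting basis by a matrix $P$ relative to a basis defined over $K$. Substitute for $t$ an element of $K$ that is not a pole of any coefficient of $P$ or $P^{-1}$. Substitution commutes with $G(K)$, so it preserves the conclusion of (a).

In (b), we obtain a matrix in $\mathrm{GL}_r(A)$ with $\operatorname{rank}N$ of its columns in $N$. These columns span a direct summand of $N$ of full rank. Its complement is free of rank zero, so they span $N$. ∎

**Proof of Theorem B.** If $K$ is algebraically closed, a connected group and a Borel subgroup have the same invariants in every rational representation, because the flag variety is complete. So we may assume that $G$ is split solvable.

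First let $I=a_1A+\dots+a_rA$ be a finitely generated right ideal of $A$. Since $IR$ is free, the kernel of the map $R^r\to IR$ given by the $a_i$ is a stable direct summand. By Proposition 4.3(b), an invertible change over $A$ turns the $a_i$ into zeros together with elements $b_1,\dots,b_k$ that are right linearly independent over $R$. Thus
$$IR\cong R^k\ \text{equivariantly},\qquad (IR)^G=I=\bigoplus_i b_iA.\tag{4.1}$$

Now let $I$ be any right ideal. Since $A$ has countable dimension, $I$ is generated by a sequence $a_1,a_2,\dots$. The module $IR$ is free. Choose a finitely generated direct summand $N_i$ of $IR$ that contains $a_1,\dots,a_i$ and has least possible rank.

Let $N'$ be any direct summand of $IR$ containing $a_1,\dots,a_i$. Then $N_i/(N_i\cap N')$ embeds in $IR/N'$, hence in $R$, so it is free. Thus $N_i\cap N'$ is a direct summand of $N_i$. Minimality gives $N_i\subseteq N'$.

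So $N_i$ is the smallest direct summand containing $a_1,\dots,a_i$. In particular, it is $G$-stable and $N_i\subseteq N_{i+1}$.

Each $N_i$ lies in $I'R$ for some finitely generated right ideal $I'\subseteq I$, and it is a direct summand of $I'R$. By (4.1) and Proposition 4.3(b), $N_i$ has an invariant basis and $N_i^G\subseteq I$.

Apply Proposition 4.3(b) again, to $N_i\subseteq N_{i+1}$. It shows that $N_{i+1}^G$ is the direct sum of $N_i^G$ and a free $A$-module. Hence $I=\bigcup_iN_i^G$ is free.

Ranks are unique because $A$ maps onto $K$. The same argument in the opposite algebra of $R$, which is also free, treats left ideals. ∎

**Proof of Theorem D.** The ideal $\mathfrak m=\bigoplus_ix_iR$ is an equivariant module for the $\mathbb G_a$-action $\exp(t\delta)$. Take a basis $e_1,\dots,e_n$ as in Proposition 4.3(a).

Modulo $\sum_{j<i}e_jR$, the group multiplies $e_i$ by units of $R$, hence by a character. Since $\mathbb G_a$ has no nontrivial characters,
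$$\delta e_i=\sum_{j<i}e_jc_{ji}\qquad\text{with }c_{ji}\in R.$$
The linear parts $\ell_i$ of the $e_i$ form a basis of $\mathfrak m/\mathfrak m^2$. So $e_1$ is a constant with nonzero linear part.

Now suppose that $\delta$ is homogeneous and $\delta\ell_i\ne0$. Then $\delta\ell_i$ is the lowest homogeneous component of $\delta e_i$. Let $c'_{ji}$ be the component of $c_{ji}$ in the least degree occurring in any of $c_{1i},\dots,c_{i-1,i}$. The $\ell_j$ are right linearly independent over $R$, so $\sum_{j<i}\ell_jc'_{ji}\ne0$. This sum is therefore the lowest component of $\delta e_i$, and it equals $\delta\ell_i$. Take the $\ell_i$ as new variables. ∎

## 5. The Galois correspondence

We return to $\mathfrak g$ and $A=R^{\mathfrak g}$.

**Proof of Theorem C(2).** Uniqueness of $\mathfrak h$ follows from Theorem C(1) applied to $\mathfrak h$. Theorem B for $\exp\mathfrak h$ gives (i)⇒(ii). Kernels of LNDs are factorially closed, which gives (i)⇒(iii).

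We show that each of (ii) and (iii) implies the following condition, and that this condition implies (i):
$$0\ne f\in B,\quad u\in R,\quad fu\in B,\quad uf\in B\quad\Longrightarrow\quad u\in B.\tag{5.1}$$

Clearly (iii) implies (5.1). Assume (ii). The relation $f\cdot(uf)=(fu)\cdot f$ shows that the surjection $B^2\to fB+(fu)B$ has nonzero kernel. Its image and kernel are free, so the image has rank one, say $gB$.

Write $f=gb$, $fu=gb'$ and $g=f\alpha+fu\beta$, with $b,b',\alpha,\beta\in B$. Cancelling $g$ in $R$ gives $b'=bu$ and $b(\alpha+u\beta)=1$. Hence $b\in K^\times$ and $u\in B$. This proves (5.1).

Now assume (5.1). Choose a Lie subalgebra $\mathfrak h\subseteq\mathfrak g$ of least dimension with $R^{\mathfrak h}\subseteq B$. Suppose that $B\ne R^{\mathfrak h}$.

Choose $y\in B\setminus R^{\mathfrak h}$ so that the $\mathfrak h$-module $V$ generated by $y$ has least dimension. Then $\dim V\ge2$. Take $0\ne f\in V^{\mathfrak h}$. By Lemma 2.1(a), there is $a\in A$ such that the $\mathfrak h$-module map
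$$V\to R,\qquad v\mapsto vaf-fav$$
has kernel exactly $Kf$.

The image of $y$ lies in $B$ and generates a module of dimension $\dim V-1$. By minimality it is $\mathfrak h$-invariant, so $\dim V=2$. Thus $\xi y=\chi(\xi)f$ for $\xi\in\mathfrak h$, where $\chi$ is a nonzero linear form vanishing on $[\mathfrak h,\mathfrak h]$.

Put $\mathfrak k=\ker\chi$, an ideal of $\mathfrak h$, and choose $\delta\in\mathfrak h$ with $\chi(\delta)=1$. Then $\delta$ restricts to an LND of $R^{\mathfrak k}$ with kernel $R^{\mathfrak h}$. Moreover $y\in R^{\mathfrak k}$ and $\delta y=f$.

By Lemma 2.2, every $u\in R^{\mathfrak k}$ satisfies $uf^N,f^Nu\in B$ for large $N$. By (5.1), $R^{\mathfrak k}\subseteq B$. This contradicts the choice of $\mathfrak h$. ∎

**Proof of Theorem C(3).** Let $F_k$ be the set of elements killed by all products of $k+1$ elements of $\mathfrak g$. These are $A$-bimodules with union $R$, and $F_0=A$.

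Applying all products of $k$ basis elements of $\mathfrak g$ embeds $F_k/F_{k-1}$ in a finite direct sum of copies of $A$. Submodules of free modules over a fir are free [Co]. So by Theorem B each $F_k/F_{k-1}$ is free on each side.

Infinitely many of these quotients are nonzero. Indeed, take $0\ne\delta\in\mathfrak g$ and $y$ with $\delta y\ne0=\delta^2y$. Then $\delta^k(y^k)\ne0$ for all $k$. Hence $R$ is free of infinite rank on each side.

Let $\mathfrak a$ be the ideal of $A$ consisting of the elements with zero constant term. It is nonzero by Lemma 2.1. We claim that
$$\text{for every }u\in R\text{ there is }0\ne c\in R\text{ with }uc\in\mathfrak aR.\tag{5.2}$$

Use induction on the dimension of the $\mathfrak g$-module $V$ generated by $u$. The case $u=0$ is clear. Otherwise choose $0\ne f\in V^{\mathfrak g}$ and $0\ne a\in\mathfrak a$. The element $u'=uaf-fau$ generates a quotient of $V/Kf$. So $u'c'\in\mathfrak aR$ for some $c'\ne0$. Then
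$$u(afc')=u'c'+(fa)uc'\in\mathfrak aR,$$
which proves (5.2).

Suppose that $A$ is a finitely generated algebra. Its generators may be taken in $\mathfrak a$, so $\mathfrak aR$ is a finitely generated right ideal of $R$. By the proof of Lemma 3.2, its leading words are exactly the words having one of finitely many words $z_1,\dots,z_k$ as a prefix.

The space $R/\mathfrak aR=K\otimes_AR$ is infinite-dimensional, since $R$ is free of infinite rank over $A$. So some word $z$, longer than all the $z_i$, has none of them as a prefix. Then $z\bar c$ is not a leading word of $\mathfrak aR$ for any $c\ne0$. This contradicts (5.2) for $u=z$. ∎

**Remark.** Theorem B cannot be obtained by showing that the leading forms of the constants form a fir. Take $\delta x=0$, $\delta y=x$ and $\delta z=1$ on $K\langle x,y,z\rangle$. The elements $x$, $xz-y$ and $zx-y$ are constants, but no constant has leading form $z$. So the algebra spanned by the leading forms violates (5.1) and is not a fir.

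## References

- [BLM] R. Baltazar, S. A. Lopes, O. Morales, *A characterization of local nilpotence for derivations of Ore extensions*, arXiv:2609.19470.
- [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- [Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.
- [Co] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.
- [CS] S. D. Crode, I. P. Shestakov, *Locally nilpotent derivations and automorphisms of free associative algebra with two generators*, Comm. Algebra 48 (2020).
- [DG] V. Drensky, C. K. Gupta, *Constants of Weitzenböck derivations and invariants of unipotent transformations acting on relatively free algebras*, J. Algebra 292 (2005), 393–428.
- [DML] V. Drensky, L. Makar-Limanov, *Locally nilpotent derivations of free algebra of rank two*, SIGMA 15 (2019), 091; arXiv:1909.13262.
- [FMP] V. O. Ferreira, L. S. I. Murakami, A. Paques, *A Hopf–Galois correspondence for free algebras*, J. Algebra 276 (2004).
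- [Fr] G. Freudenburg, *Actions of $\mathbb G_a$ on $\mathbb A^3$ defined by homogeneous derivations*, J. Pure Appl. Algebra 126 (1998), 169–181.
- [GI] O. Goldman, N. Iwahori, *The space of p-adic norms*, Acta Math. 109 (1963), 137–177.
- [Jo] T. de W. Jooste, *Primitive derivations in free associative algebras*, Math. Z. 164 (1978), 15–23.
- [Kh1] V. K. Kharchenko, *Algebras of invariants of free algebras*, Algebra and Logic 17 (1978), 316–321.
- [Kh2] V. K. Kharchenko, *Automorphisms and Derivations of Associative Rings*, Kluwer, 1991.
- [La] D. R. Lane, *Free algebras of rank two and their automorphisms*, Ph.D. thesis, Bedford College, London, 1976.
- [Mc] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. 33 (1966), 465–474.
- [So] C. Soulé, *Chevalley groups over polynomial rings*, in *Homological Group Theory*, London Math. Soc. Lecture Note Ser. 36, 1979, 359–367.
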